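\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{On the Tannaka groups of semi-stable filtrations and norms}
\author{Claude}
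\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents{}

\section{Introduction}

When Harder-Narasimhan filtrations are compatible with tensor products, the semi-stable objects of slope $0$ tend to be the representations of an affine group scheme $\Pi$. After the work of Faltings-W\"ustholz \cite{FW94} and Totaro \cite{To96}, Cornut \cite{Co17} proved this compatibility for three categories: $k$-vector spaces with an $\RR$-filtration over a separable extension $\ell$, $k$-vector spaces with a norm over a Henselian valued extension $K$ with residue field $\ell$, and normed $\varphi$-modules over $K$ when $k$ is finite. He asked what the three groups $\Pi$ are. We show that they are as large and as free as a few simple constraints allow. Filtrations are norms for the trivial absolute value on $K=\ell$, so we treat the three cases together. We take $k$ perfect, and explain in \ref{ss:imperfect} how this describes $\Pi$ geometrically for any $k$.

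In section~\ref{s:formalism}, we show that $\Pi$ is reduced. It is connected in the first two cases. In the third, it is the semi-direct product of its neutral component $\Pi^0$ and the tame Galois group of $K$.

In section~\ref{s:red}, we compute the quotient of $\Pi^0$ by its unipotent radical (theorem~\ref{thm:R}). It is a direct product
\[
R=T\times\prod_{i\in I}S_i
\]
of an explicit pro-torus and of simply connected almost $k$-simple groups, or perfections of such groups in positive characteristic. If $[K:k]=\infty$, a simple group occurs precisely when it is isotropic over $\ell$, and it then occurs at least $\cc=2^{\aleph_0}$ times. The required norms come from filtrations whose conjugates over $k$ fall into opposed pairs. This forces semi-stability in all representations at once, and it reduces the computation of the monodromy group to a Zariski open condition, in any characteristic.

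In section~\ref{s:rad}, we turn to the radical. In characteristic $0$, we find that
\[
\Pi\simeq\mathrm{Free}\Big(\prod_V V^{m_V}\Big)\rtimes R,
\]
where $\mathrm{Free}$ denotes the free pro-unipotent group, $V$ runs through the simple representations of $R$, and the multiplicities $m_V$ are explicit. In characteristic $p$, the same description holds with a universal Frattini cover in place of the free group, for filtrations over a perfect $\ell$ and for norms or $\varphi$-modules over an algebraically closed $K$ (theorem~\ref{thm:frattini}). We also solve the inverse problem, in all three cases and all characteristics (theorem~\ref{thm:embed}):
\begin{quote}
\emph{Suppose that $[K:k]=\infty$. An algebraic group is a quotient of $\Pi^0$ if and only if it is smooth and connected, it has no quotient $\Gm$, it has no non-trivial reductive quotient which is anisotropic over $\ell$, and, in the case of filtrations, it has no quotient $\Ga$. Among such groups, every embedding problem for $\Pi^0$ with a smooth connected kernel has a surjective solution.}
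\end{quote}
For $\varphi$-modules, $\ell$ must here be replaced by its separable closure. The last section spells out the three cases. It also gives the corresponding list for lattices, and thus for semi-stable shtukas with one paw.

Several pieces of this picture have precedents in neighbouring categories. For vector spaces with a family of filtrations over a separable closure, Fujimori proved that the Tannaka group is connected \cite{Fu14} and realized groups generated by tori among its quotients \cite{Fu12}. Pink showed that the Hodge groups of his function field theory are connected and reduced, and that all semisimple groups occur \cite{Pi97}, see \cite{HJ16}. Ansch\"utz \cite{An17} proved that rigidified Breuil-Kisin-Fargues modules form a connected tannakian category of homological dimension one and computed its largest pro-torus quotient, which is close to a group of Serre \cite{Se79}; see also \cite{HK23}. Our computation of $T$ is of the same kind, and that of $H^1$ is modelled on mixed Hodge structures \cite{De94}. The d\'evissage of embedding problems and the Frattini covers are borrowed from Galois theory \cite{FJ,Ko69}.

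Two points are not settled here. For filtrations over a finite extension, the structure theorems hold, but we describe the index set $I$ without enumerating it. In characteristic $p$, over a valued field such as $\mathbb{F}_q((t))$, we determine $R$, the cohomology and the algebraic quotients of $\Pi^0$, but we do not know whether they determine its isomorphism class.

\section{The Tannakian formalism for norms}\label{s:formalism}

\subsection{Basic notions}

\subsubsection{~}
Let $k$ be a perfect field of characteristic exponent $p$. An \emph{algebraic group} is an affine $k$-group scheme of finite type, and a homomorphism is \emph{onto} if it is faithfully flat. Reductive groups are connected. We write $X^*(G)$ for the $\Gal_k$-module of characters of $G_{\bar k}$.

Let $K$ be an extension of $k$ with a non-archimedean absolute value, trivial on $k$, whose valuation ring $\OO$ is Henselian, with residue field $\ell$. Fix a separable closure $K^s\supset\bar k$ and an algebraically closed valued extension $K'$ of $K^s$ with $|K'|=\RR_+$ \cite[5.3.4]{Co17}. Let $\OO'$ be its valuation ring. For a $k$-vector space $V$, we denote by $\|-\|$ the norm on $V\otimes K'$ for which the $k$-bases of $V$ are orthonormal.

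\subsubsection{~}\label{ss:norms}
A norm on a finite dimensional $K$-vector space $\VV$ is \emph{splittable} if it has an orthogonal basis. Any subspace is then spanned by part of some orthogonal basis, and two splittable norms have a common orthogonal basis \cite{BT84}, \cite[5.2.1]{Co17}. A norm on $\VV\otimes_KK'$ is \emph{$K$-rational} if it has an orthogonal basis contained in $\VV$. Base change identifies splittable norms on $\VV$ with $K$-rational norms, compatibly with subspaces, quotients and tensor products. We use the same letter for both.

Set $\gr\VV=\oplus_{r>0}\VV^{\leq r}/\VV^{<r}$, a graded vector space over the graded field $\gr K$. Nonzero vectors are orthogonal exactly when their leading terms are linearly independent. Thus a norm is splittable if and only if $\dim_{\gr K}\gr\VV=\dim_K\VV$.

\subsubsection{~}
Our category $\CC$ is one of the following.
\begin{itemize}
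\item \emph{The untwisted case} $\CC=\Norm_k^K$ \cite[5.2]{Co17}. Put $\Gamma=1$ and $\VV=V\otimes_kK$. If the absolute value is trivial, then $K=\OO=\ell$, and the formula $\mathcal{F}^\gamma=\{\alpha\leq e^{-\gamma}\}$ identifies $\CC$ with the category $\Fil_k^\ell$ of \cite[5.1]{Co17}.
\item \emph{The twisted case} $\CC=\Norm_K^\varphi$ \cite[5.3]{Co17}. Here $k=\mathbb{F}_q$ and the absolute value is non-trivial. Put $\Gamma=\Gal_K$ and $\VV=(V\otimes_kK^s)^\Gamma$, an \'etale $\varphi$-module.
\end{itemize}
In both cases, an object is a pair $(V,\alpha)$, where $V$ is a continuous finite dimensional $k$-representation of $\Gamma$ and $\alpha$ is a splittable norm on $\VV$. Morphisms are equivariant and do not increase norms. We have $\VV\otimes_KK'=V\otimes_kK'$, and we set
\[
\deg(V,\alpha)=-\log\,(\det\alpha)(w),\qquad 0\neq w\in\det V.
\]
This is the degree of \cite{Co17}, divided by $q-1$ in the twisted case.

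\subsubsection{~}
Let $\CC^0$ be the full subcategory of semi-stable objects of slope $0$. By \cite{Co17}, it is a neutral tannakian category over $k$, with fiber functor $(V,\alpha)\mapsto V$. We denote its group by $\Pi$. The subobjects in $\CC^0$ are the $\Gamma$-stable subspaces of degree $0$, with their induced norms. The inclusion $\CC^0\subset\CC$ is exact, and $\CC^0$ is stable under extensions in $\CC$. The action of $\Gamma$ on the fiber functor gives a homomorphism $\Gamma\to\Pi(k)$.

\subsection{Tame descent}
Let $L/K$ be a finite Galois extension with group $\Delta$. The kernel of the action of $\Delta$ on $\gr L$ is the wild inertia group, a $p$-group \cite[II.9]{Ne}. The extension is \emph{tame} if this kernel is trivial.

\begin{lem}\label{lem:tame}
If $L/K$ is tame, every $\Delta$-invariant splittable norm on $\VV\otimes_KL$ has an orthogonal basis contained in $\VV$.
\end{lem}
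\begin{proof}
For a homogeneous $v\in\gr(\VV\otimes L)$, the sum $\sum_\sigma\sigma v$ is zero or the leading term of a vector of $\VV$. It suffices to show that these sums span $\gr(\VV\otimes L)$. If a homogeneous linear form $f$ kills them, then $\sum_\sigma\sigma(a)f(\sigma v)=0$ for all $a\in\gr L$. Distinct automorphisms of the domain $\gr L$ are linearly independent, so $f(v)=0$.
\end{proof}

\subsection{$G$-norms}
Let $G$ be an algebraic group. A \emph{$G$-norm} is a pair $(\rho,g)$, where $\rho:\Gamma\to G(k)$ is continuous and $g\in G(K')/G(\OO')$, such that for every $V\in\Rep(G)$ the norm $v\mapsto\|g^{-1}v\|$ on $V\otimes K'$ is $K$-rational. The $K$-structure $\VV$ is the one defined by $\rho$. The next lemma extends an argument of \cite[5.2.9]{Co17}.

\begin{lem}\label{lem:Gnorms}
The $G$-norms correspond bijectively to the exact $k$-linear $\otimes$-functors $\Rep(G)\to\CC$ which lift the forgetful functor.
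\end{lem}
\begin{proof}
A $G$-norm defines such a functor by \ref{ss:norms}, and it is determined by the value of this functor on a faithful representation. Conversely, a functor gives $\rho$, and its unit balls over $K'$ give a fiber functor over $\OO'$. This is a $G$-torsor over $\OO'$, trivialized over $K'$ \cite[3.2]{DM}, and we only need a section of it. Being flat, surjective and finitely presented over a Henselian ring, the torsor has a point in a nonzero finite flat $\OO'$-algebra. Such an algebra maps to the algebraically closed field $K'$, and hence to $\OO'$ by integrality.
\end{proof}

A $G$-norm is \emph{semi-stable} if its functor lands in $\CC^0$. Thus $\Hom(\Pi,G)$ is the set of semi-stable $G$-norms. Call \emph{test vector} any nonzero vector $w$ of a representation of $G$ such that the line $kw$ is $\Gamma$-stable.

\begin{lem}\label{lem:test}
A $G$-norm $(\rho,g)$ is semi-stable if and only if $\|g^{-1}w\|\geq1$ for every test vector $w$. In this case, $kw$ is $\Pi$-stable if and only if $\|g^{-1}w\|=1$, and $\Pi\to G$ is onto if and only if all these lines are $G$-stable.
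\end{lem}
\begin{proof}
A $\Gamma$-stable subspace of $V$ with Pl\"ucker vector $w\in\bigwedge^rV$ has degree $-\log\|g^{-1}w\|$. The inequalities thus say that all such subspaces have degree $\leq0$. Applied to $\det V$ and its dual, they give $\deg V=0$. This proves the first two claims. The third follows from Chevalley's theorem: the image of $\Pi$ is the stabilizer of a line.
\end{proof}

\subsection{Connected components}
Let $\Gamma^t$ be the largest tame quotient of $\Gamma$.

\begin{prop}\label{prop:reduced}
The group $\Pi$ is reduced, and $\pi_0(\Pi)$ is the constant pro-finite group $\Gamma^t$. In particular, $\Pi$ is connected in the untwisted case.
\end{prop}
\begin{proof}
Let $\Pi\to G$ be onto, given by $(\rho,g)$.

\emph{Reducedness.} We may assume $p>1$. The subgroup $H=G_{\red}$ is the stabilizer of a line $kw$, on which it acts by a character $\chi$. It contains $\rho(\Gamma)$ and a representative $g$, so $w$ is a test vector with $\|g^{-1}w\|=|\chi(g)|^{-1}$. For large $n$, the Frobenius $\Fr^n$ maps $G$ into $H^{(p^n)}$, so $\chi^{p^n}$ extends to a character of $G$. That character has degree $0$, thus $|\chi(g)|=1$. By lemma~\ref{lem:test}, $kw$ is $G$-stable and $H=G$.

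\emph{Finite quotients.} If $G$ is finite, then $G(K')=G(\OO')$ and $g=1$. Every $\Gamma$-stable line is then $G$-stable, so $G$ is the constant group $\Delta=\rho(\Gamma)$. This settles the untwisted case. In the twisted case, write $\Delta=\Gal(L/K)$. The representation of $\Delta$ on its functions gives the object $(L,|-|)$. Summation over $\Delta$ gives the trace $L\to K$, which must be a strict epimorphism. So some integral element $a\in L$ has trace $1$. If the wild inertia group $P$ were non-trivial, the sum $\sum_{\sigma\in P}\sigma a\equiv|P|a$ would lie in the maximal ideal, and so would the trace of $a$. Thus $L/K$ is tame. Conversely, for a tame quotient $\rho:\Gamma\to\Delta$, the pair $(\rho,1)$ is a $\Delta$-norm by lemma~\ref{lem:tame}. It defines a surjection $\Pi\to\Delta$ by lemma~\ref{lem:test}.
\end{proof}

\begin{prop}\label{prop:neutral}
In the twisted case, $\Pi^0$ is the Tannaka group attached to $\Norm^\varphi_{K^t}$, where $K^t$ is the maximal tame extension of $K$. Moreover, $\Pi\simeq\Pi^0\rtimes\Gamma^t$.
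\end{prop}
\begin{proof}
Let $L/K$ be finite, Galois and tame, with group $\Delta$. For an object $(V,\alpha)$ over $K$, the action of $\Gamma$ preserves the degrees of the subspaces of $V$. It thus preserves the Harder-Narasimhan filtration of the base change to $L$. Hence base change preserves semi-stability, and it induces $\Pi_L\to\Pi$.

\emph{This is a closed immersion.} Let $(\mathcal{W},\varphi,\beta)$ be semi-stable of slope $0$ over $L$. The orthogonal sum of its $\Delta$-conjugates is so too, and its norm is an invariant norm on $\mathcal{W}\otimes_KL$. By lemma~\ref{lem:tame}, this sum is the base change of an object over $K$, which necessarily lies in $\CC^0$. Now apply \cite[2.21]{DM}.

\emph{Its image is the kernel of $\Pi\to\Delta$.} Let $G$ be an algebraic quotient of $\Pi$ which dominates $\Delta$, and let $H\subset G$ be the image of $\Pi_L$. Then $H$ contains $\rho(\Gal_L)$ and dies in $\Delta$. It is the common stabilizer of the $\Gal_L$-stable lines of degree $0$, so it is normalized by $\rho(\Gamma)$. A line with stabilizer $\rho(\Gamma)H$ is $\Gamma$-stable of degree $0$, hence $G$-stable. Thus $G=\rho(\Gamma)H$ and $H=\ker(G\to\Delta)$.

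Objects and morphisms over $K^t$ are defined over some $L$, so $\Pi_{K^t}=\varprojlim\Pi_L=\Pi^0$. Finally, $\Gamma^t$ is an extension of $\Gal_\ell$ by a group of order prime to $p$, so $\mathrm{cd}_p\Gamma^t\leq1$. The kernel of $\Gamma\to\Gamma^t$ is pro-$p$, so this map has a section \cite[I.3.4, II.2.2]{Se}. We compose it with $\Gamma\to\Pi(k)$.
\end{proof}

\emph{In sections~\ref{s:red} and~\ref{s:rad}, we assume that $K=K^t$ in the twisted case.} Then $\Gamma$ is always a pro-$p$ group, and all algebraic quotients of $\Pi$ are smooth and connected. In the twisted case, $\ell$ is separably closed and $\bar k\subset K$.

\section{The reductive quotient}\label{s:red}

Let $U=\varprojlim R_u(G)$ and $R=\Pi/U=\varprojlim G/R_u(G)$, where $G$ runs through the algebraic quotients of $\Pi$. Note that $U$ maps onto each unipotent radical $R_u(G)$.

\subsection{Isogenies}

\begin{lem}\label{lem:central}
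Let $G'\to G$ be a surjection of smooth connected groups, whose kernel $Z$ is finite, central and of multiplicative type. Then every homomorphism $\Pi\to G$ lifts to $G'$. The lift of a surjection is a surjection.
\end{lem}
\begin{proof}
The last claim holds for dimension reasons. Let $(\rho,g)$ be a semi-stable $G$-norm. Since $Z(\bar k)$ is central of order prime to $p$, the map $\rho$ lifts uniquely to $G'(\bar k)$. By uniqueness, the lift $\rho'$ lands in $G'(k)$. Since $G'\to G$ is finite and onto, the map
\begin{equation}\label{eq:bij}
G'(K')/G'(\OO')\to G(K')/G(\OO')
\end{equation}
is bijective. Let $g'$ be the preimage of $g$. Let $k_1/k$ be a finite Galois extension which splits $Z$, set $K_1=Kk_1$, and let $n\geq1$ kill $Z$. For $V\in\Rep(G')$, write $V\otimes k_1=\oplus V_\chi$ for the decomposition under $Z$.

\emph{Rationality.} The norm defined by $g'$ is the orthogonal sum of its restrictions $\beta_\chi$ to the spaces $V_\chi\otimes_{k_1}K'$. Now $V_\chi^{\otimes n}$ is a representation of $G_{k_1}$, so it embeds in $W\otimes k_1$ for some $W\in\Rep(G)$. Thus $\beta_\chi^{\otimes n}$ is $K_1$-rational. Let $e$ be a nonzero vector in the $K_1$-structure $\VV_\chi$ of $V_\chi\otimes_{k_1}K'$. The restriction of $\beta_\chi^{\otimes n}$ to the span of $\VV_\chi\otimes e^{\otimes(n-1)}$ is a constant multiple of $\beta_\chi$, which is therefore $K_1$-rational. So $(\rho',g')$ is a $G'$-norm over $K_1$. In the twisted case $K_1=K$. In the untwisted case, the conjugates of its functor under $\Gal(K_1/K)$ have the same restriction to $\Rep(G)$. They are equal by lemma~\ref{lem:Gnorms} and the injectivity of \eqref{eq:bij}. Since $K_1/K$ is unramified, our norms are $K$-rational by lemma~\ref{lem:tame}.

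\emph{Semi-stability.} A test vector $w\in V$ is fixed by the pro-$p$ group $\Gamma$, and so are its components $w_\chi$. Let $w'$ be the product of the $w_\chi^n$ for $w_\chi\neq0$, taken in the symmetric algebra of $V\otimes k_1$, and let $N$ be its degree. Then $w'$ is nonzero, defined over $k$, and fixed by $Z$ and $\Gamma$. It is thus a test vector in the representation $(\mathrm{Sym}^NV)^Z$ of $G$, and
$1\leq\|g^{-1}w'\|\leq\|g'^{-1}w\|^N$.
\end{proof}

\begin{lem}\label{lem:perfect}
If $p>1$ and $K$ is perfect, then the rings $k[\Pi]$ and $k[R]$ are perfect.
\end{lem}
\begin{proof}
The $p$-th power map is an automorphism of each of $k$, $K$, $K^s$, $K'$ and $\OO'$. By transport of structure, $(\rho,g)\mapsto(\Fr\rho,\Fr g)$ is a bijection from semi-stable $G$-norms to semi-stable $G^{(p)}$-norms. So every homomorphism $\Pi\to G^{(p)}$ lifts along $\Fr:G\to G^{(p)}$. Every algebraic group is of the form $G^{(p)}$, so every function on $\Pi$ or $R$ is a $p$-th power.
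\end{proof}

\subsection{Tori}
Let $\ell_0$ be the algebraic closure of $k$ in $K$. By Hensel's lemma, it is also the algebraic closure of $k$ in $\ell$. Let $T$ be the pro-torus with character group
\[
\mathbf{X}=\big\{\text{locally constant functions }\Gal_k/\Gal_{\ell_0}\to\RR\text{ with mean value }0\big\}.
\]

\begin{prop}\label{prop:tori}
The largest pro-torus quotient of $\Pi$ is $T$.
\end{prop}
\begin{proof}
Let $G$ be a torus. Any $\rho$ is trivial, and $g\in G(K')/G(\OO')$ amounts to a homomorphism $\lambda:X^*(G)\to\RR$, by $\lambda(\chi)=\log|\chi(g)|$. The corresponding norms are rational over $Kk_1$ for a splitting field $k_1$ of $G$. By lemma~\ref{lem:tame}, they are $K$-rational if and only if $\lambda$ is $\Gal_{\ell_0}$-invariant.

For a test vector $w$, the number $-\log\|g^{-1}w\|$ is the minimum of $\lambda$ on the set of weights of $w$. This set is $\Gal_k$-stable, so its sum is defined over $k$. Hence $(1,g)$ is semi-stable if and only if $\lambda$ kills $X^*(G)^{\Gal_k}$. The formula $\chi\mapsto(\sigma\mapsto\lambda(\sigma^{-1}\chi))$ identifies these $\lambda$ with the equivariant maps $X^*(G)\to\mathbf{X}$.
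\end{proof}

The $\QQ[\Gal_k]$-module $\mathbf{X}$ is semi-simple. Its constituents are the non-trivial simple modules with a nonzero $\Gal_{\ell_0}$-fixed vector, and each has multiplicity $\cc$ since $\mathbf{X}$ is a real vector space. They correspond to the $k$-simple tori other than $\Gm$ which are isotropic over $\ell$.

\subsection{Semisimple groups}

\subsubsection{~}
There is one obstruction, and it comes from the residue field.

\begin{lem}\label{lem:aniso}
If $G$ is reductive and $G_\ell$ is anisotropic, then $\Hom(\Pi,G)$ is trivial.
\end{lem}
\begin{proof}
In the twisted case $G=1$, so let $(1,g)$ be an untwisted $G$-norm. For $V\in\Rep(G)$, choose a basis $(e_i)$ of $V\otimes\OO$ which is orthogonal for the corresponding norm $\alpha$. Filter $V\otimes\ell$ by giving the weight $-\log\alpha(e_i)$ to the reduction of $e_i$. Over the residue field of $K'$, this is the localization of $g$ defined in \cite[5.2.9]{Co17}. It is therefore exact and compatible with tensor products in $V$. Any such filtration is split by a real cocharacter of a split torus of $G_\ell$ \cite{Co14}. So ours is trivial, $\alpha=\|-\|$ and $g=1$.
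\end{proof}

\subsubsection{~}
The next proposition shows that there is no other obstruction.

\begin{prop}\label{prop:construct}
Suppose that $[K:k]=\infty$. Let $G$ be a semisimple group whose almost $k$-simple factors are all isotropic over $\ell$. There are homomorphisms $x_r:\Pi\to G$, for real $r>0$, with the following properties.
\begin{enumerate}
\item The norms attached to $x_r$ take their values in $e^{r\mathbb{Z}}|K|$.
\item If $r_1,\dots,r_t$ are linearly independent over $\QQ$, then $(x_{r_1},\dots,x_{r_t}):\Pi\to G^t$ is onto.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Notations.} We first choose a field $k\subset E\subset\OO$ over which all the factors of $G$ are isotropic. If $k$ is finite, take $E=k$. Otherwise, take $E=\ell$ if the absolute value is trivial. In the remaining case, take a lift of a large enough finitely generated subfield of $\ell$; it exists by Hensel's lemma, since such a field is separably generated over $k$. Put $B=\ell$ if the absolute value is trivial, and $B=E[s]$ with $s\in K$, $|s|>1$ otherwise. In all cases $B$ is an $E$-subalgebra of $K$ of infinite dimension over $k$, and
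\begin{equation}\label{eq:B}
|b|\geq1\quad\text{for every nonzero }b\in B.
\end{equation}
Let $L$ be the fraction field of $B$, with algebraic closure $\Omega$.

Choose a cocharacter $\lambda$ of $G_E$ which is conjugate to $-\lambda$ and has a non-trivial component in each almost $k$-simple factor. In each factor, one may take $\mu-\theta\mu$ for a relative reflection $\theta$ and a cocharacter $\mu$ not fixed by $\theta$. Let $P$ be the parabolic subgroup of $\lambda$ and $N^-$ the unipotent radical of that of $-\lambda$. As an $E$-variety, $N^-\simeq\mathbb{A}^m$. Put $\mathcal{X}=(G/P)_\Omega$. A conjugate $\lambda'=h\lambda h^{-1}$ over $\Omega$ defines a point $[\lambda']=hP$ of $\mathcal{X}$.

\emph{An open condition.} The map $\lambda'\mapsto([\lambda'],[-\lambda'])$ identifies the conjugacy class of $\lambda$ with the open orbit of $G_\Omega$ in $\mathcal{X}^2$. The images of all the $\lambda'$ generate a smooth connected normal subgroup $G_1$ of $G_\Omega$. It is defined over $\bar k$, and its Galois conjugates generate $G_{\bar k}$. For some $n$, there are conjugates $\lambda_1,\dots,\lambda_n$ of $\lambda$ such that the product map
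\[
\lambda_1\cdots\lambda_n:\Gm^n\to G_1
\]
is dominant. This condition is open, by the semi-continuity of fiber dimensions. The corresponding tuples $([\lambda_j],[-\lambda_j])_j$ thus form a dense open subset $\mathcal{U}$ of $\mathcal{X}^{2n}$.

\emph{There are $u\in N^-(B)$ and $k$-embeddings $\sigma_1,\dots,\sigma_{2n}:L\to\Omega$ such that}
\begin{equation}\label{eq:generic}
\big([\sigma_i(u\lambda u^{-1})]\big)_{i}\in\mathcal{U}.
\end{equation}
The geometric conjugacy class of $\lambda$ is defined over a finite extension $k_1\subset E$ of $k$. If the $\sigma_i$ fix $k_1$, then each $\sigma_i\lambda$ is conjugate to $\lambda$, and the orbit map of $[\sigma_i\lambda]$ is an open immersion of $\sigma_iN^-\simeq\mathbb{A}^m_\Omega$ into $\mathcal{X}$. So there is a nonzero polynomial $f$ over $\Omega$ such that \eqref{eq:generic} holds as soon as the coordinates $b\in B^m$ of $u$ satisfy
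\[
f(\sigma_1b,\dots,\sigma_{2n}b)\neq0.
\]
If $k$ is infinite, take for the $\sigma_i$ any distinct $k_1$-embeddings. There are infinitely many, since $L/k_1$ is either transcendental or separable of infinite degree. By Dedekind's lemma, the image of $B\to\Omega^{2n}$ spans $\Omega^{2n}$. Being a $k$-subspace, it is Zariski dense, and $b$ exists. If $k=\mathbb{F}_q$, take $\sigma_i(z)=z^{q^{a(i-1)}}$. Since $E=k$, the polynomial $f$ does not depend upon $a$. For $q^a>\deg f$, the displayed expression is a nonzero polynomial in $b$. Since $B$ is infinite, $b$ again exists.

\emph{The norms.} For $r>0$, pick $a_r\in K'$ with $|a_r|=e^r$ and set $g_r=u\lambda(a_r)$. For $V\in\Rep(G)$, the image by $u$ of a $\lambda$-eigenbasis of $V\otimes E$ is orthogonal for $\|g_r^{-1}-\|$. So $(1,g_r)$ is a $G$-norm which satisfies $(1)$. It remains to apply lemma~\ref{lem:test} to $g=(g_{r_1},\dots,g_{r_t})$.

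Let $w\neq0$ be a vector of $V\in\Rep(G^t)$. For a conjugate $\lambda'$ of $\lambda$, grade $V\otimes\Omega$ by giving the weight $\sum r_ci_c$ to the eigenspace of type $(i_1,\dots,i_t)$ of the torus $\lambda'(\Gm)^t$. Let $d(\lambda')$ be the smallest weight occurring in $w$. It only depends upon $[\lambda']$. Put $d=d(u\lambda u^{-1})$. The components $(u^{-1}w)_\gamma$ of $u^{-1}w$ for $\lambda$ lie in $V\otimes B$, so \eqref{eq:B} gives
\[
\|g^{-1}w\|=\max_\gamma e^{-\gamma}\|(u^{-1}w)_\gamma\|\geq e^{-d}.
\]
Let $([\lambda_j],[-\lambda_j])_j$ be the point \eqref{eq:generic}. The $\sigma_i$ fix $w$, so $d(\lambda_j)=d(-\lambda_j)=d$ for all $j$. In other words, the smallest weight of $w$ for $\lambda_j$ is $d$, and the largest is $-d$. Thus $d\leq0$ and $\|g^{-1}w\|\geq1$: our norm is semi-stable.

If $\|g^{-1}w\|=1$, then $d=0$ and $w$ is pure of weight $0$ for each $\lambda_j$. The $r_c$ being independent, $w$ is fixed by each torus $\lambda_j(\Gm)^t$, hence by $G_1^t$. Its stabilizer is defined over $k$, so it is $G^t$. Thus $\Pi\to G^t$ is onto.
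\end{proof}

\subsection{The structure of $R$}
Consider the surjections from $\Pi$ to simply connected almost $k$-simple groups; lemma~\ref{lem:test} describes them. Call two of them \emph{equivalent} if their product $\Pi\to G_1\times G_2$ is not onto. The proof below shows that this is an equivalence relation, which in characteristic $0$ just says that they differ by an isomorphism $G_1\simeq G_2$. Let $I$ be the set of classes.

\begin{thm}\label{thm:R}
We have $R=T\times\prod_{i\in I}S_i$, where each $S_i$ is a simply connected almost $k$-simple group or, if $p>1$, possibly the perfection of such a group. If $p>1$ and $K$ is perfect, all the $S_i$ are perfections.

Let $G$ be simply connected and almost $k$-simple, and let $n(G)$ be the number of $i\in I$ such that $G$ is a quotient of $S_i$. If $G_\ell$ is anisotropic, then $n(G)=0$. If $G_\ell$ is isotropic and $[K:k]=\infty$, then $n(G)\geq\cc$, with equality if $\mathrm{card}\,K\leq\cc$.
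\end{thm}
\begin{proof}
A reductive group is covered, through a central isogeny, by the product of a torus and a simply connected group. By lemma~\ref{lem:central}, such products are cofinal among the algebraic quotients of $R$. A torus and a semisimple group have no non-trivial common quotient. With proposition~\ref{prop:tori}, we get $R=T\times S$, where $S$ is the cofiltered limit of the simply connected quotients of $\Pi$.

Each of these is the product of its almost $k$-simple factors. In a surjection between two of them, each factor of the target is the isogenous image of exactly one factor of the source, and the remaining factors die. The direct limit of the sets of factors is therefore $I$, and $S=\prod S_i$, where $S_i$ is the limit of a cofiltered system of isogenies between simply connected almost $k$-simple groups. If $p=1$, these isogenies are isomorphisms.

If $p>1$, fix a term $G_0$ of the system and let $f:G_1\to G_0$ be a transition map. Its kernel is infinitesimal since $G_0$ is simply connected. So $k[S_i]$ lies between $k[G_0]$ and its perfection. By the isogeny theorem \cite[9.6]{Sp}, $f$ maps each coroot $a^\vee$ to a coroot times a power $q(a)$ of $p$. The function $q$ is invariant under the Weyl and Galois groups, so it takes at most two values, and comparing Cartan integers shows that their ratio is at most $p$. Let $p^n$ be its minimum. The coroots generate the cocharacter lattice of $G_1$, so $f$ is $\Fr^n$ followed by an isogeny of bounded degree. If $n$ is bounded, the system is eventually constant. Otherwise $k[S_i]$ is the perfection of $k[G_0]$. For a perfect $K$, the first case is excluded by lemma~\ref{lem:perfect}.

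The vanishing of $n(G)$ is lemma~\ref{lem:aniso}. The lower bound follows from proposition~\ref{prop:construct}, with $r$ running through a positive $\QQ$-basis of $\RR$. If $\mathrm{card}\,K\leq\cc$, then $\CC$ has at most $\cc$ isomorphism classes of objects, so $\mathrm{card}\,I\leq\cc$.
\end{proof}

\section{The unipotent radical}\label{s:rad}

\subsection{Cohomology}

\subsubsection{~}
Put $\delta=[\ell:k]$ if the absolute value is trivial, and $\delta=\dim_kK/\OO$ otherwise. Thus $\delta$ is infinite exactly when $[K:k]$ is. For $V\in\Rep(\Pi)=\CC^0$, let $\VV^\circ$ be the closed unit ball of $\VV$.

\begin{prop}\label{prop:coh}
We have $H^i(\Pi,-)=0$ for $i\geq2$, and
\[
H^1(\Pi,V)=\begin{cases}\VV/(V+\VV^\circ)&\text{in the untwisted case,}\\ \VV/(\varphi-1)\VV^\circ&\text{in the twisted case.}\end{cases}
\]
Let $V$ be simple. If the absolute value is non-trivial, then $\dim_kH^1(\Pi,V)=\delta$. If it is trivial, then $H^1(\Pi,k)=0$, while for $V\neq k$,
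\[
\dim_kH^1(\Pi,V)=\begin{cases}\delta&\text{if $\delta$ is infinite,}\\ \delta\cdot\dim_\ell(\VV/\mathcal{F}^0)-\dim_kV&\text{if $\delta$ is finite.}\end{cases}
\]
\end{prop}
\begin{proof}
The group $H^1(\Pi,V)$ classifies the extensions of the unit object by $V$ in $\CC$. As a normed space, such an extension is an orthogonal sum $\VV\oplus Ke'$, where $e'$ is a lift of $1$ of norm $1$, unique modulo $\VV^\circ$. In the untwisted case, the $k$-structure is given by a lift $e$ of $1$, unique modulo $V$, and the invariant is $e'-e$. In the twisted case, it is $\varphi(e')-e'$. Every vector of $\VV$ occurs, which gives the formulas.

They show that $H^1(\Pi,-)$ preserves surjections of finite dimensional modules, hence of all modules. Embed a module $M$ in an injective module $J$. Then $H^2(\Pi,M)=H^1(\Pi,J/M)$ is a quotient of $H^1(\Pi,J)=0$. The higher groups vanish by dimension shifting.

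Suppose that the absolute value is non-trivial. Each of $V+\VV^\circ$ and $(\varphi-1)\VV^\circ$ is bounded and contains a free $\OO$-lattice. For the second, note that $\varphi$ vanishes modulo the maximal ideal on a small enough lattice, on which $\varphi-1$ is then onto by Hensel's lemma. So $H^1(\Pi,V)$ is a quotient of $(K/\OO)^{\dim V}$ and also surjects onto it. Its dimension is $\delta$.

If the absolute value is trivial, then $\VV^\circ=\mathcal{F}^0$ and $V\cap\mathcal{F}^0=V^\Pi$. Since $\deg V=0$, we have $\mathcal{F}^0=\VV$ only if $V$ is trivial. The last formulas follow.
\end{proof}

\subsubsection{~}\label{ss:Ga}
For $g\in K$, the pair $(1,g)$ is a $\Ga$-norm. It is semi-stable, since its values are iterated extensions of the unit object. We obtain an injection
\[
K/\OO\hookrightarrow\Hom(\Pi,\Ga)=H^1(\Pi,k),
\]
which is linear over the ring $\End(\Ga)$ of additive polynomials. If $\Gamma=1$, it is the bijection of the proposition.

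\subsubsection{~}\label{ss:steps}
Call \emph{simple step} a surjection $G'\to G$ of smooth connected groups whose kernel is, equivariantly, the vector group of a simple $G$-module $V$. We use the following theorem of McNinch \cite{Mc14}. If a smooth connected group over a perfect field acts on a smooth connected unipotent group, then the latter has an invariant filtration whose graded pieces are vector groups with a linear action. Hence any surjection of smooth connected groups with a smooth connected unipotent kernel is a composite of simple steps.

\begin{lem}\label{lem:step}
Let $G'\to G$ be a simple step with kernel $V$.
\begin{enumerate}
\item Every $x:\Pi\to G$ has a lift $x_0:\Pi\to G'$, and its lifts are the maps $c\cdot x_0$ for $c\in Z^1(\Pi,V)$.
\item A proper closed subgroup $H\subset G'$ which maps onto $G$ is finite over $G$.
\end{enumerate}
\end{lem}
\begin{proof}
The $V$-torsor $G'$ over the affine scheme $G$ is trivial, so the extension is given by a $2$-cocycle. Thus $(1)$ follows from $H^2(\Pi,V)=0$. In $(2)$, $H\cap V$ is normal in $G'=HV$ and differs from $V$. The Lie algebra of $(H\cap V)^0_{\red}$ is then a proper submodule of $V$, so it is zero.
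\end{proof}

In characteristic $p$, the subgroup $H$ need not be a complement of $V$. The following bound takes care of all these finite covers of $G$ at once.

\begin{lem}\label{lem:bound}
Let $V$ be a non-trivial simple representation of a smooth connected group $H$. Then $\dim H^1(H,V)\leq\dim H\cdot\dim V$.
\end{lem}
\begin{proof}
We only use that $V^H=0$, so we may work over $\bar k$. The subgroup $H_1$ generated by all tori is normal with unipotent quotient, and it is generated by at most $\dim H$ tori. Then $V^{H_1}=0$, so $H^1(H,V)$ embeds in $H^1(H_1,V)$. A cocycle of $H_1$ is determined by its restrictions to the generating tori. On each of them, it is the coboundary of a vector of $V$.
\end{proof}

\subsection{Embedding problems}
A smooth connected group is \emph{admissible} if it has no quotient $\Gm$, no non-trivial reductive quotient which is anisotropic over $\ell$, and, when the absolute value is trivial, no quotient $\Ga$. Quotients of admissible groups are admissible.

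\begin{thm}\label{thm:embed}
Suppose that $[K:k]=\infty$.
\begin{enumerate}
\item An algebraic group is a quotient of $\Pi$ if and only if it is admissible.
\item Let $G'\to G$ be a surjection of admissible groups with a smooth connected kernel $N$. Then every surjection $x:\Pi\to G$ lifts to a surjection $\Pi\to G'$.
\end{enumerate}
\end{thm}
\begin{proof}
The quotients of $\Pi$ are admissible by propositions~\ref{prop:reduced}, \ref{prop:tori}, \ref{prop:coh} and lemma~\ref{lem:aniso}. The converse is the case $G=1$ of $(2)$. To prove $(2)$, we factor through $G'/R_u(N)$ and use \ref{ss:steps}. This leaves three cases.

\emph{A reductive kernel.} The group $[N,R_u(G')]$ is smooth, connected, unipotent and normal in $N$, hence trivial. So $N\cap R_u(G')$ is unipotent and central in $N$, hence trivial too. Thus $N$ is a normal subgroup of the reductive group $G'/R_u(G')$. Let $\overline N$ be the quotient of the latter by an almost direct complement of $N$. Then $G'\to G\times\overline N$ is onto, with a finite central kernel of multiplicative type. By lemma~\ref{lem:central}, it is enough to find $y:\Pi\to\overline N$ such that $(x,y)$ is onto.

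Let $Z\times\prod G_j\to\overline N$ be a central isogeny, with $Z$ a torus and the $G_j$ simply connected and almost $k$-simple. All these factors are admissible. The map $R\to G/R_u(G)$ factors through $T_0\times\prod_{i\in I_0}S_i$, for an algebraic quotient $T_0$ of $T$ and a finite set $I_0$. By theorem~\ref{thm:R}, the $G_j$ are quotients of distinct factors $S_i$ with $i\notin I_0$. The constituents of $X^*(Z)_\QQ$ occur in $\mathbf{X}$ with infinite multiplicity, so $X^*(Z)$ has an embedding in $\mathbf{X}$ which meets $X^*(T_0)$ trivially. These choices define $y$, and $\Pi\to G/R_u(G)\times\overline N$ is onto. The image of $U$ under $(x,y)$ is $R_u(G)\times1$, so $(x,y)$ is onto.

\emph{A simple step with kernel $V\neq k$.} Fix a lift $x_0$ and cocycles $c_1,\dots,c_m\in Z^1(\Pi,V)$, and put $x_j=c_jx_0$. Suppose that none of $x_0,\dots,x_m$ is onto. By lemma~\ref{lem:step}, their images are finite over $G$. The image $H$ of $(x_0,\dots,x_m)$ is then finite over $G$ as well. So $\dim H=\dim G$, and all the $c_j$ factor through $H$. By proposition~\ref{prop:coh}, we may choose $m>\dim G\cdot\dim V$ cocycles with independent classes. This contradicts lemma~\ref{lem:bound}.

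\emph{A simple step with kernel $V=k$.} If the absolute value is non-trivial, we argue in the same way with $m>\dim G$ and $c_j=s^{n_j}\in K/\OO$, where $|s|>1$ and the $n_j$ are distinct positive integers prime to $p$. These classes are independent over $\End(\Ga)$. So $H$ maps onto $\Ga^m$, which is absurd. If the absolute value is trivial, any lift is onto. Indeed $V$ is central, so the image of the lift is normal, and its cokernel is a quotient of $\Ga$. It is trivial because $G'$ is admissible.
\end{proof}

\subsection{Frattini covers}

\subsubsection{~}\label{ss:frattini}
Let $P$ and $Q$ be reduced connected affine group schemes. We say that $P$ is \emph{projective} if homomorphisms from $P$ lift along every surjection of smooth connected groups with a unipotent kernel. This kernel may be disconnected or non-reduced.

They then also lift along any surjection $Q'\to Q$ with pro-unipotent kernel $N$, where $Q'$ is reduced and connected. Indeed, Zorn's lemma gives a lift to some $Q'/M$, with $M\subset N$, which cannot be lifted further. Suppose that $M$ has a non-trivial image $\overline M$ in an algebraic quotient $G'$ of $Q'$, and put $M'=\ker(M\to G')$. Then $Q'/M'=Q'/M\times_{G'/\overline M}G'$ and we can lift further. So $M=1$.

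A \emph{universal Frattini cover} of $Q$ is a surjection $P\to Q$ with pro-unipotent kernel, such that $P$ is projective and no proper closed subgroup of $P$ maps onto $Q$. \emph{It is unique up to isomorphism.} Indeed, if $P'$ is another one, there is a map $P\to P'$ over $Q$. It is onto, its kernel is pro-unipotent, so it has a section, and the section is onto.

\subsubsection{~}
We now make the following assumption, under which $\Gamma=1$.
\begin{itemize}
\item[(P)] Either $k$ has characteristic $0$, or $K$ is algebraically closed, or the absolute value is trivial and $\ell$ is perfect.
\end{itemize}

\begin{lem}\label{lem:proj}
Under \emph{(P)}, the group $\Pi$ is projective.
\end{lem}
\begin{proof}
By \ref{ss:steps} and lemma~\ref{lem:step}, we only have to lift $x:\Pi\to G$ along $G'\to G$ when the kernel $Z$ is finite and unipotent. So $p>1$, and we may assume that $Z$ is infinitesimal or \'etale. In the first case, $k[G']$ lies in the perfection of $k[G]$, and lemma~\ref{lem:perfect} gives the lift.

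In the second case $Z$ is central, and we may assume that $pZ=0$. Embed $Z$ in a vector group $A$, by Weil restriction from a splitting field. Then $A/Z$ is a vector group, since $k$ is perfect. The push-out $G''=(G'\times A)/Z$ is a central extension of $G$ by $A$, and $G'$ is the kernel of the natural map $\psi:G''\to A/Z$. Lift $x$ to $x'':\Pi\to G''$. By \ref{ss:Ga}, we have $\Hom(\Pi,A)=A(K)/A(\OO)$, functorially in the vector group $A$. These groups vanish if the absolute value is trivial, and $A(K)\to(A/Z)(K)$ is onto if $K$ is algebraically closed. So $\psi x''$ lifts to some $a:\Pi\to A$, and $x''a^{-1}$ lands in $G'$.
\end{proof}

\subsubsection{~}
If $p>1$, let $V^{[1]}$ be the Frobenius twist of a representation $V$, whose matrix coefficients are the $p$-th powers of those of $V$. By lemma~\ref{lem:perfect}, twisting is a permutation of the simple $R$-modules. It multiplies weights by $p$, so the orbits of the non-trivial modules are infinite. Let $\Sigma$ be a set of representatives of all the orbits. If $p=1$, let $\Sigma$ be the set of all simple $R$-modules. For $V\in\Sigma$, define
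\[
m_V=\begin{cases}\dim_{\End_R(V)}H^1(\Pi,V)/H^1(R,V)&\text{if }V\neq k,\\ \mathrm{rank}_{\End(\Ga)}K/\OO&\text{if }V=k.\end{cases}
\]

The space $H^1(R,V)$ is zero if $p=1$, and it is always finite dimensional. Indeed, it vanishes if $T$ acts non-trivially. Otherwise it is the cohomology of the product of the finitely many $S_i$ which act non-trivially. This is a limit of smooth connected groups of the same dimension, and lemma~\ref{lem:bound} applies. Hence $m_V=\delta$ for all $V\neq k$ when $[K:k]=\infty$.

\begin{thm}\label{thm:frattini}
Under \emph{(P)}, the group $\Pi$ is the universal Frattini cover of
\[
Q=\Big(\prod_{V\in\Sigma}V^{m_V}\Big)\rtimes R.
\]
\end{thm}
\begin{proof}
For $V\neq k$, choose cocycles $c_{V,j}$ whose classes form an $\End_R(V)$-basis of $H^1(\Pi,V)/H^1(R,V)$. For $V=k$, choose a maximal family $c_{k,j}$ in $\Hom(\Pi,\Ga)$ which is independent over $\End(\Ga)$. These cocycles define a homomorphism $\Pi\to Q$ over $R$. Its kernel lies in $U$, and $\Pi$ is projective by lemma~\ref{lem:proj}.

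\emph{The map is onto.} It is enough to show that $U$ maps onto every finite subproduct $W$ of $\prod V^{m_V}$. Its image $W_0$ is a smooth connected $R$-stable subgroup. If $W_0\neq W$, the additive functions on $W$ which vanish on $W_0$ form a nonzero $R$-module. Choosing a simple submodule, we obtain a nonzero equivariant homomorphism $\psi:W\to V'$ which kills $W_0$, with $V'$ simple. If $p=1$, it is linear. If $p>1$, we have $\psi=\sum_{i\geq0}\psi_i\circ\Fr^i$ for linear $R$-maps $\psi_i:W^{[i]}\to V'$.

Suppose that $V'\neq k$. By the choice of $\Sigma$, only one pair $(V,i)$ contributes, so $\psi=\Fr^i\circ\psi'$ for a linear $R$-map $\psi':W\to V$, which also kills $W_0$. Then a non-trivial $\End_R(V)$-combination of the $c_{V,j}$ vanishes on $U$ and comes from $R$. This is a contradiction. If $V'=k$, a non-trivial $\End(\Ga)$-combination of the $c_{k,j}$ factors through $R$ and is therefore zero. This is again a contradiction.

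Now let $H\subset\Pi$ be a closed subgroup which maps onto $Q$. We must show that $H=\Pi$, and we may replace $H$ by $H^0_{\red}$.

\emph{A cocycle $c$ of $\Pi$ with values in a simple module $V'$ is zero if it vanishes on $H$.} Suppose that $V'\neq k$. If $p>1$, Frobenius induces bijections $Z^1(\Pi,V)\to Z^1(\Pi,V^{[1]})$ by lemma~\ref{lem:perfect}, and they preserve vanishing on the reduced group $H$. So we may assume $V'\in\Sigma$. Then $c$ is a combination of the $c_{V',j}$ and of a cocycle of $R$. It factors through $Q$, hence it is zero. If $V'=k$, then $f\circ c$ factors through $Q$ for some nonzero $f\in\End(\Ga)$. So $f\circ c=0$, and $c=0$ since $\Pi$ is reduced and connected.

\emph{Conclusion.} Suppose that $H\neq\Pi$. Since $H$ maps onto $R$, \ref{ss:steps} gives a quotient $x:\Pi\to G'$ and a simple step $G'\to G$ such that $H'=x(H)$ is a proper subgroup of $G'$ which maps onto $G$. By lemma~\ref{lem:step}, the kernel of $H'\to G$ is finite and unipotent. Since $\Pi$ is projective, $\Pi\to G$ lifts to some $y:\Pi\to H'$. Write $x=c\cdot y$ for a cocycle $c$. It maps the reduced connected scheme $H$ to the finite kernel of $H'\to G$, so it vanishes on $H$. Thus $c=0$ and $x$ lands in $H'$, a contradiction.
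\end{proof}

\begin{cor}\label{cor:char0}
In characteristic $0$, we have $\Pi\simeq U\rtimes R$, and $U$ is $R$-equivariantly isomorphic to the free pro-unipotent group on $\prod_VV^{m_V}$.
\end{cor}
\begin{proof}
The first claim is the Levi decomposition. By Shapiro's lemma and proposition~\ref{prop:coh}, $H^2(U,k)=H^2(\Pi,k[R])=0$, so $U$ is free \cite{LM82}. Since $H^1(\Pi,V)=\Hom_R(U^{\mathrm{ab}},V)$, we have $U^{\mathrm{ab}}\simeq\prod V^{m_V}$. Any $R$-equivariant section of $\mathrm{Lie}\,U\to U^{\mathrm{ab}}$ provides free generators.
\end{proof}

\section{The three Tannaka groups}

\subsection{Filtered vector spaces}
For $\CC=\Fil_k^\ell$ with $\ell$ perfect, theorems~\ref{thm:R} and~\ref{thm:frattini} describe $\Pi$, with $m_k=0$. In particular:

\begin{cor}\label{cor:fil}
Suppose that $k$ has characteristic $0$, that $[\ell:k]$ is infinite and that $\mathrm{card}\,\ell\leq\cc$. Then
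\[
\Pi\simeq\mathrm{Free}\Big(\prod_{V\neq k}V^{[\ell:k]}\Big)\rtimes R,\qquad R=T\times\prod_GG^{\cc}.
\]
Here $G$ runs through the simply connected almost $k$-simple groups which are isotropic over $\ell$, and $V$ through the non-trivial simple representations of $R$.
\end{cor}

If $[\ell:k]$ is finite, the multiplicities $m_V$ are finite by proposition~\ref{prop:coh}. The assumption $[K:k]=\infty$ thus cannot be dropped from theorem~\ref{thm:embed}.

\subsection{Normed vector spaces}

\subsubsection{~}
For $\CC=\Norm_k^K$ with a non-trivial absolute value, the trivial representation joins the generators.

\begin{cor}\label{cor:norm}
Suppose that $k$ has characteristic $0$ and that $\mathrm{card}\,K\leq\cc$. Then
\[
\Pi\simeq\mathrm{Free}\Big(\prod_{V}V^{\dim_kK/\OO}\Big)\rtimes R,\qquad R=T\times\prod_GG^{\cc},
\]
where $G$ is as in corollary~\ref{cor:fil} and $V$ runs through all simple representations of $R$.
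\end{cor}

Thus $\Pi$ only remembers two things about $K$: the cardinal $\dim_kK/\OO$, and which reductive $k$-groups are anisotropic over $\ell$. For $k=\QQ_p$ and the field $K=B_{\mathrm{dR}}$ with residue field $\mathbb{C}_p$, all the $G$ occur and all the multiplicities equal $\cc$.

\subsubsection{A variant}
Let $\Lambda\neq0$ be a subgroup of $\RR$ which contains $\log|K^\times|$; the trivial absolute value is allowed again. The objects of $\CC^0$ whose norm takes its nonzero values in $e^\Lambda$ form a tannakian subcategory, stable under subquotients and extensions. Let $\Pi_\Lambda$ be the corresponding quotient of $\Pi$. This covers $\mathbb{Z}$-filtrations, $\QQ$-filtrations, and the lattices of \cite[5.2.6]{Co17}. Let $\mathbf{X}_\Lambda\subset\mathbf{X}$ be the module of $\Lambda$-valued functions.

\begin{thm}\label{thm:lattice}
Suppose that $[K:k]=\infty$. An algebraic group $G$ is a quotient of $\Pi_\Lambda$ if and only if it is admissible and $X^*(G)$ has an equivariant embedding in $\mathbf{X}_\Lambda$.
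\end{thm}
\begin{proof}
In the proof of proposition~\ref{prop:tori}, the fields $K$ and $Kk_1$ have the same value group. So a map from $\Pi$ to a torus factors through $\Pi_\Lambda$ exactly when the corresponding $\lambda$ is $\Lambda$-valued. The conditions are therefore necessary.

Conversely, choose a central isogeny $Z\times G_1\to G/R_u(G)$, with $Z$ a torus and $G_1$ semisimple. Multiplication by a suitable integer embeds $X^*(Z)$ in $X^*(G)$, so $Z$ is a quotient of $\Pi_\Lambda$. So is $G_1$, by proposition~\ref{prop:construct} with $t=1$ and $r\in\Lambda$. We get a surjection $\Pi_\Lambda\to Z\times G_1\to G/R_u(G)$. By theorem~\ref{thm:embed}, it lifts to a surjection $\Pi\to G$. This factors through $\Pi_\Lambda$, because every representation of $G$ is an iterated extension of representations of $G/R_u(G)$.
\end{proof}

For $k=\QQ_p$, $K=B_{\mathrm{dR}}$ and $\Lambda=\log|K^\times|\simeq\mathbb{Z}$, the objects are the $\QQ_p$-vector spaces with a $B^+_{\mathrm{dR}}$-lattice, which describe shtukas with one paw up to isogeny. Here $\ell$ is algebraically closed, and $\mathbf{X}_\Lambda\otimes\QQ$ is the union of the augmentation ideals of the group algebras of the finite quotients of $\Gal_k$. We obtain:

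\begin{cor}
A linear algebraic group $G$ over $\QQ_p$ is the Tannaka group of a semi-stable $B^+_{\mathrm{dR}}$-lattice of slope $0$ if and only if it is connected and the Galois module $X^*(G)\otimes\QQ$ is cyclic, with no nonzero fixed vector.
\end{cor}

\subsubsection{Imperfect ground fields}\label{ss:imperfect}
In the untwisted case, \cite{Co17} allows any field $k$ such that $\ell/k$ is separable. Let $k_1/k$ be finite and purely inseparable. Then $\ell\otimes k_1$ is a field, so $K_1=K\otimes k_1$ is a Henselian valued field for the tensor product norm, with $\gr K_1=\gr K\otimes k_1$.

The norm of a $k_1$-module in $\Norm_k^K$ satisfies $\alpha(av)\leq|a|\alpha(v)$ for $a\in K_1$, and equality follows on using $a^{-1}$. By the graded criterion of \ref{ss:norms}, splittability over $K$ and over $K_1$ are equivalent. So these modules form the $\otimes$-category $\Norm_{k_1}^{K_1}$. The two degrees differ by the factor $[k_1:k]$. The two notions of semi-stability agree, because the Harder-Narasimhan filtration is stable under endomorphisms. Thus $\Pi\otimes k_1$ is the group attached to $K_1/k_1$. In the limit, the base change of $\Pi$ to the perfect closure of $k$ is one of the groups studied above.

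\subsection{Normed $\varphi$-modules}
We return to an arbitrary $K$ in the twisted case. The residue field of $K^t$ is separably closed, so the isotropy condition disappears. Propositions~\ref{prop:neutral} and~\ref{prop:coh} and theorems~\ref{thm:R}, \ref{thm:embed} and~\ref{thm:frattini} give:

\begin{thm}
The Tannaka group of the semi-stable objects of slope $0$ in $\Norm_K^\varphi$ is $\Pi^0\rtimes\Gal(K^t/K)$. The group $\Pi^0$ is reduced, of cohomological dimension one, and its algebraic quotients are exactly the smooth connected $\mathbb{F}_q$-groups with no non-trivial character over $\mathbb{F}_q$. Its reductive quotient is $R=T\times\prod S_i$, where $X^*(T)$ is the space of locally constant real functions of mean value $0$ on $\Gal_{\mathbb{F}_q}$. Every simply connected almost $\mathbb{F}_q$-simple group is a quotient of at least $\cc$ of the factors $S_i$.

If $K$ is algebraically closed, then $\Pi=\Pi^0$ is the universal Frattini cover of $(\prod_{V\in\Sigma}V^{m_V})\rtimes R$, and all the $S_i$ are perfections.
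\end{thm}

For instance, take $K=\mathbb{C}_p^\flat$. It has cardinality $\cc$, so each of these perfections occurs exactly $\cc$ times. The quotient $K/\OO$ is countable, so $m_V=\aleph_0$ for every $V\in\Sigma$.

\end{document}
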